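# Mixed totally geodesic foliations of Lorentzian 3-manifolds exist exactly on graph manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mounoud proved that every Seifert 3-manifold has, up to a double cover, a codimension one foliation that is totally geodesic for some Lorentzian metric. His foliations are mixed: they have leaves of more than one causal type. We prove that a closed orientable 3-manifold carries a mixed totally geodesic foliation if and only if it is a graph manifold. In particular no closed hyperbolic 3-manifold carries one. The construction also removes the double cover and answers a question of Mounoud.

## 1. Introduction

Metrics and foliations are C^∞ unless stated otherwise, and foliations have codimension one. Each leaf of a totally geodesic foliation of a Lorentzian manifold is spacelike, timelike or lightlike. The foliation is *mixed* if at least two types occur. A *graph manifold* is a compact orientable 3-manifold that can be cut along disjoint tori, not necessarily incompressible, into Seifert manifolds.

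**Previous results.** On closed 3-manifolds, the spacelike case was treated by Carrière and Ghys [CG], the lightlike case by Zeghib [Z], and the geodesically complete timelike case by Boubel, Mounoud and Tarquini [BMT]. Yokumoto [Y] constructed mixed examples on lens spaces.

The best existence result I know is Mounoud's [M]. It gives mixed foliations on Seifert manifolds, up to a double cover, and on hyperbolic torus bundles. All these examples come from a Riemannian flow on the whole manifold. Mounoud asked whether a manifold with no Riemannian flow can carry a totally geodesic foliation with isolated lightlike leaves [M, end of §5.4]. I know of no closed 3-manifold previously shown to carry no mixed totally geodesic foliation.

**Theorem A.** *For a closed connected orientable 3-manifold M, the following are equivalent.*

1. *M is a graph manifold.*
2. *M has a Lorentzian metric with a mixed totally geodesic foliation.*
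3. *M has a Lorentzian metric with a coorientable totally geodesic foliation whose leaves are spacelike, except for a finite nonzero number of lightlike tori.*

The implication (2)⇒(1) assumes no completeness and nothing about the set of lightlike leaves, and it allows timelike leaves. The existence part does not need orientability.

**Theorem B.** *Suppose that a closed 3-manifold can be cut along a nonempty family of disjoint two-sided tori into products Σ×S¹. Then it has a metric and a foliation as in (3). This applies to all closed graph manifolds, and to all closed Seifert 3-manifolds in the sense of [M], without passing to a cover.*

A closed 3-manifold with a Riemannian flow is finitely covered by a Seifert manifold or a torus bundle [Ca]. So T³#T³, for example, answers Mounoud's question affirmatively. It also shows that the proposition sketched in §5.5 of the arXiv version of [M], according to which (3) forces M to be Seifert or a torus bundle, has to be replaced by Theorem A. We do not classify the manifolds carrying a foliation whose leaves are all timelike or all lightlike.

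Section 3 proves Theorem B, and hence (1)⇒(3). The implication (3)⇒(2) is trivial. Sections 4–7 prove (2)⇒(1). The main new step is Proposition 6, a rigidity result for three transverse foliations, which takes the place of completeness in the timelike region.

## 2. Preliminaries

Let F = ker ω be a cooriented foliation of (M,g). Let X be the vector field dual to ω, and put b = g(X,X) = ω(X). The tangent plane of F is spacelike, lightlike or timelike according as b<0, b=0 or b>0.

The foliation is totally geodesic if and only if L_X g vanishes on TF. In that case ∇_Y X = μ(Y)X for Y∈TF, where μ is a smooth leafwise 1-form. Hence

$$Yb=2\mu(Y)\,b\qquad(Y\in TF).\tag{1}$$

Where b≠0, the tensor q = g − ω²/b has kernel ℝX, and F is totally geodesic if and only if L_X q=0. Thus q is an invariant transverse metric for the flow of X.

We use the following known results, for cooriented foliations.

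- **(F1)** In a manifold with finitely generated fundamental group, the union of the closed leaves is closed (Haefliger [H]). Moreover, a compact leaf passing close enough to a compact leaf L is a graph over L, since it corresponds to a common fixed point of the holonomy.
- **(F2)** An exceptional minimal set in a closed manifold contains a leaf with infinitely many ends (Duminy, see [CC]).
- **(F3)** In a closed orientable 3-manifold foliated without Reeb components, leaves are π₁-injective and closed transversals are not null-homotopic (Novikov [N]).
- **(F4)** A closed orientable 3-manifold finitely covered by a graph manifold is a graph manifold, because graph manifolds are those of zero simplicial volume. A compact orientable 3-manifold with nonempty toral boundary and solvable fundamental group is a graph manifold. Both facts follow from geometrization; see [So, AFW].
- **(F5)** A smooth contraction germ of [0,ε) is the time-one map of a C¹ vector field, smooth off 0, whose flow contains every smooth germ commuting with the contraction (Szekeres [Sz], Kopell [K]; see also [E]).
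- **(F6)** A Riemannian flow with a complete bundle-like metric on a connected manifold is either an ℝ-bundle or has compact orbit closures (Nozawa and Royo Prieto [NR]). The orbit closures are submanifolds (Molino [Mol]).

We need a normal form near a torus leaf, including a case of low regularity.

**Lemma 1.** *Let T=ℝ²/ℤ² be the boundary leaf of a foliation of T×[0,ε) that is transverse to the intervals and has no other compact leaf near T. Assume one of the following.*

*(a) The foliation is smooth.*

*(b) Its tangent field is Lipschitz, and smooth off T. There is a smooth positive density m on (0,ε) such that log(γ\*m/m) is Lipschitz near 0 for every holonomy germ γ.*

*Then there are a nonzero linear form α on ℝ² and a continuous function τ on a punctured neighbourhood of T with these properties. The function τ is strictly monotone on the intervals and tends to +∞ at T. The lifted leaves are the level sets of τ−α(p), where p∈ℝ². In case (a), τ is a smooth coordinate on the intervals.*

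*Proof.* The holonomy group has no common fixed point near 0 other than 0. Suppose one generator has fixed points accumulating at 0. The other generator, or its inverse, moves such a point monotonically to a common fixed point, hence to 0. So in all cases some generator δ, after inversion if necessary, is a contraction. Case (a) now follows from (F5).

In case (b), the other generator induces a smooth diffeomorphism of the circle (0,ε)/δ. It suffices to conjugate it to a rotation. If its rotation number is irrational, Denjoy's theorem applies. Otherwise some nonzero γ∈ℤ² fixes a small z>0, and we show that γ acts trivially by Kopell's argument.

Let D denote the derivative with respect to m, and let J=[δz,z]. The intervals δⁿJ have disjoint interiors, so log Dδⁿ has oscillation at most a constant C on J. Also Dγ tends to 1 at 0, because it has a limit there and γ preserves each δⁿJ. For x∈J,

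$$D\gamma^k(x)=D\gamma^k(\delta^nx)\,\frac{D\delta^n(x)}{D\delta^n(\gamma^kx)} .$$

Letting n→∞ gives Dγᵏ ≥ e^{−C} on J for all k. So γ has no wandering interval in J, and is the identity. ∎

We call T∪{τ≥const} a *standard collar*. If ker α is a rational line, we call α rational; the leaves of the collar other than T are then half-cylinders. Otherwise they are half-planes, each dense in the collar.

## 3. Proof of Theorem B

### The decompositions

In a Seifert piece of a graph manifold, first cut off the preimages of Möbius bands until the base is orientable. Each such preimage also fibres over a disc with two cone points. Then cut out fibred solid tori around the exceptional fibres and one regular fibre. All the resulting pieces are products Σ×S¹.

A Seifert manifold in the sense of [M] has an orientable base, but its fibres may be reversed along some loops. Cut the base along disjoint simple curves dual to this mod 2 class. The class vanishes on these curves, so their preimages are tori. Then cut out fibred solid tori as before.

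### The necks

Isotope the gluing maps to be linear. Replace each cutting torus by T²×[−1,2], with coordinates (x,y,r), where the parts r≤0 and r≥1 are collars of the adjacent pieces.

Choose a function φ(r), constant for r≤1/3 and for r≥2/3, and put

$$\theta=\cos\varphi\,dx+\sin\varphi\,dy,\qquad \eta=-\sin\varphi\,dx+\cos\varphi\,dy,\qquad V=-\sin\varphi\,\partial_x+\cos\varphi\,\partial_y .$$

Choose the two constant values so that V is positively tangent to the fibres of the adjacent pieces.

Let a(r) be positive on (0,1) and vanish to infinite order at 0 and 1. Let λ(r) equal 1 near 0 and 1, and equal −a on [1/3,2/3]. For 0<r<1 define

$$\nu=dr-a\eta,\qquad \omega=\lambda\,dr-a(\lambda+a)\eta,\qquad g=\theta^2+\frac{\nu^2}{a^2}-\frac{\omega^2}{a^2}.$$

The field X=V+a∂_r satisfies θ(X)=ν(X)=0 and ω(X)=−a². So g is Lorentzian, X is dual to ω, and ker ω is spacelike.

The form ω is integrable. Indeed η is closed where φ is constant, and ω=−a dr elsewhere. Moreover

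$$q=\theta^2+\nu^2/a^2=|\zeta|^2,\qquad \zeta=dx+i\,dy-ie^{i\varphi}\,dr/a .$$

The form ζ is closed and ζ(X)=0. Hence L_X q=0, and ker ω is totally geodesic.

Near r=0 and r=1 we have ω=ν−a²η, so g=θ²+2ην−a²η². Thus g and ω extend smoothly to these tori. There they agree to infinite order with θ²+2η dr and dr.

### The pieces

Let s be the circle coordinate of a piece Σ×S¹. In one of its collars put σ=ds/ds(V). Choose b(r) negative inside the piece and vanishing to infinite order on its boundary. Define

$$\omega=dr+b\sigma,\qquad \nu=\omega-b\eta,\qquad g=\theta^2+2\eta\nu+b\eta^2 .$$

These join smoothly with the tensors on the neck. The forms θ and ν are pulled back from Σ. So, off the boundary,

$$g=\Big(\theta^2-\frac{\nu^2}{b}\Big)+\frac{\omega^2}{b}=q-\rho^2(ds+df)^2 .$$

Here q is a Riemannian metric, and ρ>0 and f are functions, all defined on the collars in int Σ. The form ω is a negative multiple of ds+df.

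Extend q, ρ and f over int Σ, and extend ω as a negative multiple of ds+df. The leaves are spacelike and orthogonal to the Killing field ∂_s, so they are totally geodesic.

We now have smooth g and ω on M. The condition that L_X g vanish on TF holds on a dense set, hence everywhere. The lightlike leaves are exactly the tori r=0 and r=1. ∎

## 4. Cutting along lightlike tori

From now on F is a mixed totally geodesic foliation of a closed orientable (M,g). By (F4) we may pass to a finite cover, so we assume that F is cooriented and g is time-oriented. The set Λ={b=0} is closed, saturated, nonempty and different from M.

Near Λ, choose a unit spacelike field E tangent to F, for example orthogonal to a global timelike field. Let n be the null field in E^⊥ with g(n,X)=1 that is smooth across Λ. Let (η,θ,ν) be the coframe dual to (X,E,n). Then

$$\omega=\nu+b\eta,\qquad g=\theta^2+2\eta\nu+b\eta^2,\qquad q=\theta^2-\nu^2/b.\tag{2}$$

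On a lightlike leaf L we have g|_L=θ², so θ|_L is X-invariant and hence closed. The field E is complete on L. Therefore the universal cover of L has global coordinates (x,y)∈ℝ² with E=∂_y and θ=dy. The X-orbits are the lines y=const.

The group π₁L acts on y by translations, with kernel acting freely on a line. So it is solvable, and L is a plane, a cylinder or a torus, as observed in [Z]. As in [M], (F2) now shows that **every minimal set in Λ is a torus**.

By (F1), the lightlike tori are covered by finitely many products bounded by lightlike tori, some possibly reduced to a single torus. Cut M along their boundaries. Each piece is either T²×[0,1], or a compact connected manifold N with nonempty boundary made of lightlike tori and with no lightlike torus in its interior. It remains to prove that each such N is a graph manifold.

For each boundary torus T, fix a collar projection π onto T. Identify T with ℝ²/ℤ² so that θ|_T is linear. Then X|_T is a positive multiple of a constant vector V.

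The rest of this section treats the case where int N contains a lightlike leaf. Note that if an interior leaf accumulates on T, then compact leaves do not, so T has a standard collar.

**Lemma 2.** *Suppose that removing some open standard collars turns a leaf into a compact disc or annulus. Then π₁N is solvable.*

*Proof.* Let N′ be the complement of the collars that this leaf meets. Its new boundary tori are foliated by circles. So every disc or annulus leaf of N′ has trivial holonomy. The union of the leaves diffeomorphic to the given one is open by Reeb stability. It is closed by (F1), applied to the double. Hence N′ is a disc or annulus bundle over the circle. ∎

**Lemma 3.** *If int N contains both lightlike and non-lightlike leaves, then π₁N is solvable.*

*Proof.* Take a leaf L⊂int N in the frontier of Λ. It is not locally dense, so α is rational at each boundary torus on which L accumulates. Each component of the intersection of L with these collars is a half-cylinder neighbourhood of an end of L. There are therefore at most two.

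Their complement in L has no end, since the limit set of such an end would contain a minimal set other than a boundary torus. So the complement is a compact disc or annulus, and Lemma 2 applies. ∎

**Lemma 4.** *If all leaves of N are lightlike, then π₁N is solvable.*

*Proof.* If N contains a Reeb component, then N is that component. Otherwise apply (F3) to the double of N. In the universal cover Ñ the leaves are planes, and each lift C̃ of a standard collar C has stabilizer ℤ². An interior leaf meets C̃ in at most one half-plane, since otherwise Ñ would contain a closed transversal.

**Claim.** *If C is small enough, a leaf L̃ meets at most one lift of C.*

For Y tangent to F we have Yτ=α(π_*Y).

Suppose first that α(V)≠0. After shrinking C and possibly reversing X, we have Xτ≥c>0 on C. An X-orbit that enters C̃ stays there and tends to the boundary. Flowing a deep enough point along E for any prescribed time keeps it in C̃. So every X-orbit y=const of L̃ ends in C̃, which proves the claim in this case.

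Now suppose α(V)=0, so that α is a multiple of θ|_T. After shrinking C and possibly reversing E, we have Eτ≥c>0. Then

$$\tilde L\cap\tilde C=\{x\in J,\ y\ge f(x)\}$$

for an open interval J. Since this set is closed, f→+∞ at a finite endpoint of J.

If L̃ meets a second lift of C, the corresponding interval is disjoint from J. So ∫θ→+∞ in one direction along the line bounding L̃∩C̃. The same holds, in the same direction, for all nearby leaves.

We deduce that ∫θ grows linearly along this line. If α is rational, this is clear, because the line covers a closed curve. If α is irrational, the foliation induced on the inner boundary of C is minimal. So ∫θ→+∞ from every point of that torus, and compactness gives linear growth.

Since θ is closed on leaves, the growth rate is the same on all the parallel lines τ=const of the half-plane. As τ→∞ this rate tends to 0, because θ|_T(V)=0. This contradiction proves the claim.

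Fix a lifted collar C̃. If every interior leaf meets it, then it is the only lift of C, and π₁N=ℤ².

Otherwise, take an interior leaf in the frontier of the union of the leaves meeting C̃. It meets some lifted collar C̃′, because its projection accumulates on ∂N. The interior leaves through C̃′ are parametrized by ℝ, on which the stabilizer of C̃′ acts by the translations given by its form α′. Those that also meet C̃ form a nonempty proper open set I⊂ℝ.

By the claim, an element γ of this stabilizer with γI∩I≠∅ preserves C̃, and hence I. So the translation group is not dense, and α′ is rational. A nonzero γ∈ker α′ then preserves C̃ and every leaf in I, so α is rational too. A leaf in I projects to a cylinder with both ends in collars, and Lemma 2 applies. ∎

## 5. Folds and spacelike pieces

Now assume b≠0 on U=int N.

For a boundary torus T, choose a closed linear curve transverse to V. If V is rational, choose it to meet each orbit once. Let Σ be the preimage of this curve under π. The return map R of X is smooth near the circle Σ∩T and preserves q. On that circle it is a rotation for the length form θ. This rotation is the identity if V is rational, and is irrational otherwise.

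By (1), db vanishes either everywhere or nowhere on T. In the second case we call T a *fold*.

At a fold write ν=A db+bβ with A≠0, and put b=εw² with ε=±1. On Σ, formula (2) becomes

$$q=\theta^2-\varepsilon\,(2A\,dw+w\beta)^2 .$$

With w as normal coordinate, this metric is smooth and nondegenerate up to w=0, and R is smooth. In Fermi coordinates, with y the arc length on the boundary and d the distance to it, we therefore have

$$R(y,d)=(y+\text{const},\,d).\tag{3}$$

**Lemma 5.** *If b<0 on U, then N is a graph manifold.*

*Proof.* Extend η to N with η(X)=1. Then q+η² is a bundle-like Riemannian metric on U.

This metric is complete near a boundary torus that is not a fold. Indeed, let z be a boundary defining function. Then Xz, Ez and √|b| are O(z), so d log z has bounded norm. Near a fold, (3) extends d to an X-invariant function, and we multiply q by a function of d equal to d⁻² near the boundary. This gives a complete bundle-like metric, so (F6) applies.

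If U is an ℝ-bundle, its base is an orientable surface with Euler characteristic χ(N)=0. So π₁N is abelian.

Otherwise the orbit closures are circles and tori. Near a circle the return map is a rotation. Near a torus the equidistant tori carry conjugate flows. By connectedness, there are two cases.

- The space of orbit closures is a 1-manifold whose boundary points correspond to the circles. Then U is T²×ℝ or an open solid torus, and π₁N is abelian.
- All orbits are closed, and U is Seifert fibred. Take a compact fibred submanifold containing the complement of the collars. In each collar, one of its boundary tori separates the two sides, and so is parallel to ∂N. These tori bound a Seifert manifold diffeomorphic to N.

With (F4), this proves the lemma. ∎

## 6. A rigidity result for three foliations

In this section U is an oriented 3-manifold obtained by adding open collars to a compact connected K. It carries three cooriented foliations W⁺, W⁻, F with everywhere independent defining forms. It also carries a closed nowhere zero 2-form Ω whose kernel is TW⁺∩TW⁻=ℝX. The flow of X preserves the volume defined by i_X vol=Ω.

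We measure areas in leaves of F with |Ω|, and lengths with an auxiliary Riemannian metric.

Locally there are *adapted charts*, in which the three foliations are the coordinate planes. Give ℝ³ coordinates (u,v,s). A map from a box or open subset of ℝ³ to U is *foliated* if:

- it sends the planes u=const, v=const and s=const into leaves of W⁺, W⁻ and F respectively; and
- in adapted charts it is locally a product of three strictly monotone continuous functions.

A *u-line* is a line along which only u varies, and similarly for v and s. We use the same words for the corresponding curves in U. The s-lines are the orbits of X.

A *wall* is a torus leaf of one of the three foliations on which the other two are simultaneously topologically conjugate to linear foliations.

A *slab* is an open embedding

$$\Phi:\{t_-<t<t_+\}/\Gamma\longrightarrow U$$

induced by a foliated map. Here t=c_u u+c_v v+c_s s has at least two nonzero coefficients, and Γ is a lattice in the plane ker t. Changing the signs of the coordinates, we take the coefficients nonnegative.

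**Proposition 6.** *Suppose that ∂K is nonempty, and that each of its components is either a wall or an X-invariant level torus of a slab on which the orbits are dense. Then K is homeomorphic to T²×[0,1].*

The idea is to grow a slab as one grows a domain of dependence in a Lorentzian surface. A rectangle with a missing corner, as in the "perfect fits" of Barbot and Fenley for Anosov flows, is ruled out by an area bound.

### Three observations

**(O1)** *A foliated map of a box is determined by its values on the three edges at one corner.* To see this, subdivide into boxes that map into adapted charts.

**(O2)** Suppose that from each point of a v-line segment σ we draw a u-segment of length ℓ in K, always on the same side. By compactness of K, the area swept out, counted with multiplicity, is at least c(ℓ)·length(σ), with c(ℓ)>0. The same holds with u and v exchanged. Consequently:

*If a closed rectangle in a plane s=const, minus one corner, has a foliated map to K of finite area, then the two sides ending at that corner have finite length.*

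**(O3)** *Let Φ be a slab in K. Suppose that a coordinate line along which t increases has finite length as t→t₊.*

*(i) If t₊<∞, then Φ extends as a foliated map near the endpoint of the line.*

*(ii) If t₊=∞, then the nearby parallel rays also have finite length, and Φ extends in product form to their endpoints. These fill a plaque of the foliation transverse to the rays.*

*Proof.* Say the line is (u₀,v,s₀), with v→v₀≤∞. Take an adapted chart B around its limit point, containing the tail v≥v₁. For small ε, the image of the square |u−u₀|≤ε, |s−s₀|≤ε, v=v₁ lies in B.

The square and the tail define a product map (φ(u),ψ(v),χ(s)) into B, and ψ extends continuously to v₀. By (O1), this map equals Φ on every box in their common domain with a corner at (u₀,v₁,s₀). This proves (ii).

For (i), the point (u₀−ε,v₀,s₀−ε) satisfies t<t₊, because c_u+c_s>0. Its image lies in B by continuity. The values of Φ near it extend ψ past v₀. By (O1) at the corner (u₀−ε,v₁,s₀−ε), the resulting product map extends Φ. ∎

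### Proof of Proposition 6

Suppose that K is not a product, and fix a component T₁ of ∂K.

**Step 0: a first slab.** Suppose that K contains walls parallel to T₁, counting T₁ itself if it is a wall. By (F1), a limit of such walls is a compact leaf over which nearby compact leaves are graphs. Projection along the transverse coordinate lines preserves the other two foliations, so the limit is again such a wall.

We can therefore choose such a wall S_* that maximizes the volume between it and T₁. It is either T₁ or lies in int K. There are no compact leaves of its foliation just beyond it, since they would be walls.

The two linear coordinates of S_* extend along the transverse coordinate lines. Lemma 1(a) provides the third coordinate on the far side of S_*. Together they define a slab just beyond S_*. Its function t has at least two nonzero coefficients because α≠0.

If there is no wall parallel to T₁, use the slab at T₁ given by the hypothesis.

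In both cases we have a slab in int K whose level tori are parallel to T₁, with t increasing away from T₁. Extend it, as a slab in int K, so that t₊ is maximal. Fix a level torus S={t=t₀}, and let D be the image of {t>t₀}.

The torus S separates U. Coordinate lines whose coefficient in t is positive cross S in one direction only, and hence at most once.

We will show that t₊=∞ and that the slab ends at a wall parallel to S. This contradicts the choice of S_*, or the absence of walls parallel to T₁.

**Step 1: areas.** A *half-strip* is a subset of {t₀≤t<t₊, s=const} on which u, or v, ranges over a bounded interval.

If c_s>0, every s-line of the slab meets S. So area in each plane s=const is given by one locally finite measure of full support on the (u,v)-plane, invariant under a lattice. Thus:

**(4)** *If c_s>0, bounded sets have finite area. If also t₊=∞, every product of an interval and a coordinate ray in the slab, in a plane s=const, has infinite area.*

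We claim:

**(5)** *If c_s=0, half-strips have finite area.*

Here the level tori are X-invariant. Fix t₁<t₊, and let K₁ be the image of {t₀≤t≤t₁}. We first show that in time h an orbit in K₁ changes s by at most Ch+C₁, where C does not depend on t₁.

If the s-direction is rational for Γ, this holds because the periods of closed orbits in K are bounded below.

Otherwise, take a closed 1-form β on U with integral periods that is nontrivial on T₁. It exists because two curves of ∂K with nonzero intersection number cannot both bound rationally in K. Its periods define a nonzero rational linear form on ker t, which is therefore nonzero on the irrational s-direction. On the lift of K₁, a primitive of β differs from this linear form by a bounded function. Since β(X) is bounded on K, the estimate follows.

Now let Δ be a half-strip, say with u bounded. The group Γ projects to a lattice in the (u,s)-plane. So an s-segment of coordinate length l meets at most C′(1+l) translates of Δ. Integrating the number of crossings in time h against the invariant volume gives

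$$h\cdot\operatorname{area}(\Delta\cap\{t\le t_1\})\le C'(1+Ch+C_1)\operatorname{vol}(K).$$

Divide by h, let h→∞, and then let t₁→t₊. This proves (5).

**Step 2: t₊=∞.** Suppose t₊<∞. Let Z be the open subset of the torus {t=t₊}/Γ near which Φ extends. We show that Z is the whole torus.

If c_u and c_v are positive, each point of this torus is the corner of a small rectangle in a plane s=const whose other points lie in the slab. The rectangle has finite area by (4) or (5). So (O2) and (O3) apply.

Otherwise, say c_u=0, so that c_v and c_s are positive. The level tori are foliated by u-lines. Applying (O2) and (O3) to rectangles with one side on {t=t₊} shows that Z is closed in each u-line. So Z is a union of u-lines.

- If the u-lines are closed, each annulus {s=const, t₀≤t<t₊} has finite area, and its closed u-lines have length bounded below. By (O2) its v-lines have finite length, and (O3) applies.
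- If the u-lines are dense, it suffices to show that Z is nonempty. The flow has nonzero flux through S, and K has finite volume. So some s-line leaves D after a finite length, and (O3) applies.

By (O1) the local extensions agree, so Φ extends past t₊. The extension is injective on the quotient: follow coordinate lines back to S, which they cross only once.

Each of the three leaves through a point of the level t₊ meets the original slab. So this level does not meet a boundary wall.

Suppose it meets a boundary torus T₂ with dense orbits. Then c_s=0, since otherwise an orbit in T₂ would enter the slab. So the level is compact and X-invariant. It therefore contains T₂, and hence equals T₂. This makes K a product, contrary to assumption.

The level thus lies in int K, contradicting the maximality of t₊. Hence t₊=∞.

**Step 3: the next wall when c_s>0.** By (O3)(ii) and (4), no u-ray or v-ray has finite length as t→∞. So these lines can leave D only through S. Consequently, a plaque of F that meets D and misses S lies in D.

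By the volume argument of Step 2, some s-ray has finite length. Let L be the leaf of F through its endpoint, and let G⊂L be the set of endpoints of s-rays. The set G is open by (O3). Its closure misses the slab, and in particular S.

The set G is also closed in L. Take a point of its closure and an adapted chart around it that misses S. Its plaque contains a point of G. All nearby plaques on the side from which the rays arrive therefore meet D, and so lie in D. Hence the chosen point is the endpoint of an s-ray too.

So G=L. Following the rays back gives an injective, area-preserving local homeomorphism L→S. Thus L has finite area. Being a leaf contained in the compact set K, it is compact. The map L→S is then a homeomorphism, and (u,v) are linear coordinates on L. So L is a wall parallel to S.

**Step 4: the next wall when c_s=0.** The v-rays are parametrized by the torus ℝ²_{(u,s)}/Γ. Let Z_v be the set of those with finite length. It is open by (O3).

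It is also a union of u-lines of this torus. To see this, add the value v=∞, so that a half-strip becomes a rectangle, and apply (O2) and (5). Define Z_u in the same way. We show that Z_u or Z_v is a whole torus.

Suppose first that F has dense leaves on the level tori. It suffices to find one ray of finite length. By compactness of K, the set D has a frontier point outside S. In an adapted chart that misses S, join a point of D to that frontier point by coordinate segments. The first segment to leave D gives a ray of finite length. It is not an s-line, because D is X-invariant.

Suppose now that F has closed leaves on the level tori. Then Γ contains an element (p,p′,0) with p>0>p′, and the leaves of F in D form a circle of annuli.

Each annulus has finite area by (5). It contains a ray of finite length. Otherwise it would be a complete noncompact end of a leaf in K, and would have infinite area.

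No annulus contains both a u-ray and a v-ray of finite length. Indeed, for large k the points (u₀+kp,v₀) and (u₀,v₀−kp′) are identified in the annulus. So the two rays would meet infinitely often near a common endpoint, contrary to transversality.

The circle of annuli is thus the disjoint union of two open sets, and one of them is the whole circle.

In either case we may assume that all v-rays have finite length. By (O3), their endpoints give a local homeomorphism from ℝ²_{(u,s)}/Γ to a leaf of W⁻. It is injective, because v-lines cross S only once. Its image is therefore a wall parallel to S.

Steps 3 and 4 give the contradiction announced in Step 0. ∎

## 7. Timelike pieces

**Lemma 7.** *If b>0 on U=int N, then N is diffeomorphic to T²×[0,1].*

*Proof.* The two null planes of q contain X and are X-invariant. They define foliations W⁺ and W⁻ of U, cooriented by our orientation assumptions. Let Ω be the transverse area form of q. It is closed, with kernel ℝX.

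In each collar we will find a torus parallel to the boundary that is of one of the two kinds allowed in Proposition 6. In some cases we first modify the structure inside that collar. Proposition 6, applied to the region bounded by these tori, then proves the lemma. Fix a boundary torus T.

**The foliation F near T.** By (2), Ω=±θ∧ν/√b, which restricts to ∓√b θ∧η on the leaves of F. If compact leaves accumulated on T, they would be homologous in U and so would have the same positive area. But their areas would tend to 0.

So Lemma 1(a) applies. Near T, the foliation F is defined in U by a smooth nonsingular closed form ds.

We now describe three situations that yield the required torus.

**(I) There is a torus S near T, parallel to T and transverse to X, on which W⁺ and W⁻ are simultaneously linear.**

Use flow coordinates S×[0,ε], with ∂_r=±X pointing towards T. Write ±ds=σ+df, where σ is a closed form on S and ∂_r f>0.

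Replace f by (1−χ(r))f+χ(r)Cr. Here χ is an increasing cutoff, equal to 0 near r=0 and to 1 for r≥ε/2, and C is large. Then multiply σ by a function of r that drops from 1 to 0 within ε/2<r<ε.

The new form is integrable and nonzero on X. Its torus leaves near r=ε are walls.

**(II) The return map R is the identity near T.**

The flow is then a circle bundle over the annulus Σ, and q is pulled back from Σ. Use coordinates (y,z), with y periodic and ∂_z timelike. Formula (2), or the Fermi coordinates at a fold, provides such coordinates.

The Lorentzian metrics for which ∂_z is timelike are

$$-A^2(dz+B\,dy)^2+C^2dy^2,\qquad A,C>0.$$

So we can modify q, on a smaller annulus towards T, to make a circle z=const null. The torus over this circle is a leaf of W⁺ or W⁻. It carries a circle fibration and the closed form ds transverse to the fibres. It is therefore a wall.

**(III) There is a slab near T whose level tori are parallel to T and X-invariant, with dense orbits.**

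Here no modification is needed.

**The case of a fold.** If V is rational, (3) gives (II). If V is irrational, (3) shows that q is independent of y in Fermi coordinates. The null foliations are then defined by R-invariant closed forms. Their primitives, together with s, give (III).

**The null foliations when T is not a fold.** Extended by zero across T, the function b is nonnegative and has Lipschitz derivative. Hence |db|²≤Cb, and √b is Lipschitz. So the planes

$$TW^\pm=\operatorname{span}(X,e^\pm),\qquad e^\pm=E\pm\sqrt b\,n,$$

extend as Lipschitz fields tangent to T. They are the kernels of ω^±=θ∓ν/√b.

Write dω⁺=κ∧ω⁺. Evaluating on (X,n) and (e⁺,n) gives

$$\kappa(X)=-\sqrt b\,d\theta(X,n)+d\nu(X,n)-\frac{Xb}{2b},$$

$$\kappa(e^+)=-\sqrt b\,d\theta(E,n)+d\nu(E,n)-\frac{Eb}{2b}.$$

The fields E and X−bn are tangent to F. By (1),

$$Eb/b=2\mu(E),\qquad Xb/b=n(b)+2\mu(X-bn),$$

and these are smooth up to T. So κ restricted to TW⁺ is Lipschitz up to T.

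For the transverse density m=|ω⁺|, the logarithm of the Jacobian of a holonomy map is the integral of κ along the leafwise path. It is therefore Lipschitz. The same holds for W⁻. Both foliations thus satisfy condition (b) of Lemma 1.

Suppose that compact leaves of W⁺ or W⁻ accumulate on T, and let S be one of them close to T. Then S∩Σ is an R-invariant closed null geodesic of q. The map R preserves its orientation and its affine structure. An affine circle is ℝ/ℤ or ℝ₊/⟨λ⟩, and in both cases such an automorphism is a rotation. So the orbits of X on S are defined by a closed form. So is F|_S, and therefore S is a wall.

Otherwise Lemma 1 gives first integrals

$$u=\tau^+-\alpha^+(p),\qquad v=\tau^--\alpha^-(p)$$

for W⁺ and W⁻ on the universal cover of a punctured collar. The map (u,v,s) is a local homeomorphism, equivariant for an action of ℤ² by translations. We will use the fact that an equivariant local homeomorphism of this kind, from the universal cover of a torus to a plane, is a homeomorphism. There are three cases.

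*Case 1: α⁺(V) or α⁻(V) is nonzero.* Say α⁺(V)≠0. Since u is constant on orbits, Xτ⁺=α⁺(π_*X) is bounded away from zero near T. So the flow near T is a product over a torus, and it has a smooth cross-section S. The coordinates (u,v) make both foliations linear on S. This is (I).

*Case 2: α⁺(V)=α⁻(V)=0 and V is rational.* Consider the lift of R that is the identity on the boundary. It preserves u and v. Near the boundary, the two families of null curves are transverse graphs over the boundary line. They always cross in the same direction, so two of them meet at most once. Hence R is the identity. This is (II).

*Case 3: α⁺(V)=α⁻(V)=0 and V is irrational.* Both α^± are nonzero multiples of θ|_T. Rescale u and v so that t=u+v is ℤ²-invariant. This function is also X-invariant.

On Σ, the curves u=const spiral to the boundary and are parametrized by a circle. The function t is strictly monotone along them. Changing signs, assume that it increases towards the boundary.

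Its limit t_∞(u)∈(−∞,+∞] is lower semicontinuous in u. It is invariant under R, which acts on the circle by an irrational rotation. So t_∞ is constant.

The levels of t just below t_∞ are therefore R-invariant circles near the boundary. Their suspensions are X-invariant tori with dense orbits. The map (u,v,s) sends the universal cover of each of these tori homeomorphically onto a plane t=const. This is (III).

Every collar thus contains a torus as required, and Proposition 6 applies. ∎

**End of the proof of Theorem A.** Let N be a piece as in Section 4. If its interior contains a lightlike leaf, it is a graph manifold by Lemmas 3 and 4 and (F4). Otherwise b has constant sign on its interior, and Lemma 5 or Lemma 7 applies. So M is a union of graph manifolds along tori, which proves (2)⇒(1). ∎
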